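\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\seg}[1]{[\![#1]\!]}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\br}{\boldsymbol{r}}

\begin{document}

\title{Exact inversion of single-crystal diffuse scattering in interaction space: a sum-rule approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interactions that drive correlated disorder in a crystal are usually obtained by fitting a simulation or a mean-field expression to its diffuse scattering. Here we show that, for a broad family of orientationally disordered crystals, the polar interactions follow from the scattering exactly and in closed form. In this family the head--tail sense of each molecule is coupled to its two neighbours along the molecular axis. Any further interactions are allowed, of any range and any number of bodies, provided they do not distinguish head from tail. Both polar couplings are then explicit functions of six sums of pair correlations, at every temperature and in every dimension. For the tile model of the diammine mercury(II) halides, the matching energy is fixed by the small-angle limit and the integral of the diffuse intensity. We bound the error of a related formula under arbitrary additional interactions, and show that a one-dimensional cut determines the energy of the pure matching model. We also prove that mean-field and reaction-field theories cannot recover this energy when it is large.
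\end{abstract}

\maketitle

\section{Introduction}

A single local rule can generate a very intricate pattern of disorder. Procrystalline solids, in which tiles on a periodic lattice need only match their neighbours, are a clear illustration \cite{Overy,SimonovGoodwin}. The most economical description of such a material is the rule itself, together with the energy that enforces it. One would like to obtain both from the diffuse scattering.

The established routes are indirect. Inverse Monte Carlo methods rely on simulating a supercell \cite{Gerold,Weber}. Mean-field theory replaces the simulation with an approximate formula \cite{Clapp,Naya}. Schmidt, Bulled and Goodwin developed that formula into an efficient refinement in `interaction space' \cite{SBG}. They showed that it identifies the matching rule of Hg(NH$_3$)$_2$Cl$_2$, even from very incomplete data. Schmidt and Simonov extended the method to competing interactions \cite{SS}. They found that it underestimates interaction strengths outside its stability range, and listed many-body interactions as an unresolved difficulty. Reaction-field \cite{Brout,Paddison} and cluster \cite{Tsatskis} corrections improve on mean-field theory but remain approximate.

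Exact results are of two kinds. Uniqueness theorems show that pair correlations determine pair interactions, but give no formula \cite{Henderson,Murta}. Equilibrium identities of Callen type do give equations for the couplings \cite{Callen,Swendsen,Vuffray}, but these involve correlations of more than two sites, which kinematic diffraction does not measure. The same is true of recent methods that reduce the order of the statistics required \cite{Shukla,Jayakumar}.

Here we find a family of Hamiltonians for which the higher-order correlations cancel from suitable sums. What remains can be solved for the polar couplings, without fitting and without any knowledge of the other interactions. The family contains both model systems of Ref.~\citenum{SBG}, and it satisfies the general nearest-neighbour form used there subject to just one linear condition. It includes the monomer--dimer problem on the cubic lattice, for which no solution of the forward problem is known. We are not aware of an earlier exact inversion for any of these models.

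Section~\ref{theory} states and proves the inversion formulae. Section~\ref{model} introduces the tile model and explains how the required correlations appear in its scattering. Section~\ref{results} applies the formulae, compares them with existing approximations, and treats missing data. Section~\ref{conclusions} discusses what remains open. All results are analytical.

\section{Theory}\label{theory}

\subsection{Formalism}

Consider a $d$-dimensional hypercubic lattice of unit spacing, with a molecule in one of finitely many states at each site. Reflecting one molecule in the plane normal to $x$ either leaves its state unchanged or exchanges it with a partner state. We set $\sigma=0$ in the first case and $\sigma=\pm1$ for the two partners, and write $\nu=\sigma^2$. A state and its mirror image form a \emph{class}. An interaction is \emph{apolar} if it depends only on the classes of the molecules.

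Our Hamiltonian is
\begin{equation}
\beta\mathcal H=-\sum_j\left[A\,\sigma_j\sigma_{j'}+B\,(\sigma_j\nu_{j'}-\nu_j\sigma_{j'})\right]+W,
\label{H}
\end{equation}
where $j'$ is the neighbour of $j$ along $+x$ and $W$ is any apolar interaction. The bracket is the general mirror-symmetric polar coupling between $\sigma_j$ and $\sigma_{j'}$. The other symmetric combinations are $1$, $\nu_j+\nu_{j'}$ and $\nu_j\nu_{j'}$, which are apolar, and $\sigma_j-\sigma_{j'}$, which cancels along a row. The term $W$ may be strong, long-ranged and many-body. It contains all the coupling between rows.

\subsection{Assumptions}

We take $A$ and $B$ to be finite. The infinite crystal is in a translation-invariant Gibbs state that is mixing, meaning that averages of distant observables factorise. Every translation-invariant pure phase has this property \cite{Georgii}. We exclude two trivial cases by requiring $\langle\nu\rangle<1$ and $\langle\nu_j\nu_{j'}\rangle>0$. Nothing is assumed to be small.

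\subsection{The couplings in closed form}

Label the sites of one row by integers and define
\begin{equation}
\begin{gathered}
N=\langle\nu_0\nu_1\rangle,\quad E=\langle\sigma_0\sigma_1\rangle,\quad D=\langle\sigma_0\nu_1\rangle,\\
X=\sum_{r\ge1}\langle\sigma_0\sigma_r\rangle,\quad
U=\frac{1}{1-\langle\nu\rangle}\sum_{r\ge1}\langle\sigma_0\nu_r\rangle,\\
Y=\sum_{j\ge0}\sum_{r>j}\langle\sigma_0\sigma_r\rangle-U^2 .
\end{gathered}
\label{six}
\end{equation}
The proof below shows that these sums converge. The double sum equals $\sum_{r\geq1} r\langle\sigma_0\sigma_r\rangle$ whenever the latter converges absolutely.

\medskip
\noindent\textbf{Result 1.} \emph{If $U=0$, then $B=0$ and $\tanh A=E/N$. Otherwise let}
\begin{equation}
\begin{gathered}
V=DY/U,\qquad G=N+2X-V,\\ G'=N-E+4X-2V .
\end{gathered}
\end{equation}
\emph{Then $G>0$, $G'>0$, $D\neq0$ and, for every $W$,}
\begin{equation}
e^{-4A}=1-\frac{4\,[DU+X(G-V)]}{GG'},
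\label{A}
\end{equation}
\begin{equation}
\tanh B=\frac{\tau(N-E)-(1-\tau)^2X-\tau(1-\tau)V}{(1+\tau)D},
\label{B}
\end{equation}
\emph{where $\tau=\tanh A$.}

\subsection{Derivation}

\subsubsection{Segments}

Fix the classes of all molecules. Each row breaks into \emph{segments}, which are maximal runs of sites with $\nu=1$. Mixing and $\langle\nu\rangle<1$ imply that all segments are finite. Since $W$ is now constant, the signs in different segments are independent. Summing over such chains is the idea behind decoration transformations \cite{Fisher}.

In a segment with $n$ bonds and sites $1,\dots,n+1$, the $B$ terms add up to $-B(\sigma_1-\sigma_{n+1})$. With $\eta=\tanh B$ and $\kappa=\eta^2$, the weight of the signs is therefore proportional to
\[
(1+\eta\sigma_1)(1-\eta\sigma_{n+1})\prod_{k=1}^{n}(1+\tau\sigma_k\sigma_{k+1}).
\]
Expanding the product, and writing $Z_n=1-\kappa\tau^n$, gives the conditional averages
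\begin{equation}
\begin{aligned}
\bar\sigma_k\equiv\langle\sigma_k\rangle_n&=\eta\,(\tau^{k-1}-\tau^{n+1-k})/Z_n,\\
\langle\sigma_k\sigma_{k+r}\rangle_n&=(\tau^{r}-\kappa\tau^{n-r})/Z_n .
\end{aligned}
\label{chain}
\end{equation}
In particular $\sum_k\bar\sigma_k=0$, so a segment has no mean dipole and $\langle\sigma\rangle=0$.

For any segment quantity $y_n$, let $\seg{y_n}=\sum_np_ny_n$, where $p_n$ is the number of $n$-bond segments per lattice site. The $p_n$ are unknown. Directly from the definitions,
\begin{equation}
\begin{gathered}
N=\seg{n},\qquad E=\seg{n\langle\sigma_1\sigma_2\rangle_n},\\
D=\seg{\bar\sigma_1}=-\langle\nu_0\sigma_1\rangle .
\end{gathered}
\label{local}
\end{equation}

\subsubsection{Cancellation between segments}

Different segments are correlated through $W$ in an unknown way. We now show that these correlations drop out of $X$, $U$ and $Y$:
\begin{equation}
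\begin{aligned}
X&=\seg{\textstyle\sum_{k<l}\langle\sigma_k\sigma_l\rangle_n},\\
U&=\seg{\textstyle\sum_k(n+1-k)\bar\sigma_k},\\
Y&=\seg{\textstyle\sum_{k<l}(l-k)\langle\sigma_k\sigma_l\rangle_n}.
\end{aligned}
\label{nonlocal}
\end{equation}

Let $\phi_k$ be the sum of $\bar\sigma$ from the start of the segment up to site $k$. Set $\phi_k=\bar\sigma_k=0$ where $\nu_k=0$. By Eq.~\eqref{chain}, $\phi$ is a bounded function of the classes, and it vanishes on the last site of each segment. Hence
\begin{equation}
\bar\sigma_k=\phi_k-\phi_{k-1}
\label{grad}
\end{equation}
at every site of the row, and $\langle\phi\rangle=\seg{\sum_k(n+1-k)\bar\sigma_k}$.

Equation~\eqref{grad} and translation invariance give
\[
\sum_{r=1}^{R}\langle\sigma_0\nu_r\rangle=\langle\phi_0\nu_1\rangle-\langle\phi_0\nu_{R+1}\rangle .
\]
The first term is $\langle\phi\rangle$, because $\phi_0\ne0$ implies $\nu_1=1$. The second tends to $\langle\phi\rangle\langle\nu\rangle$ by mixing. Thus $U=\langle\phi\rangle$, as claimed.

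Next write $\langle\sigma_0\sigma_r\rangle=\langle\bar\sigma_0\bar\sigma_r\rangle+c(r)$. The mean conditional covariance $c(r)$ arises only within segments, so for $p=0,1$,
\begin{equation}
\sum_{r\ge1}r^pc(r)=\seg{\textstyle\sum_{k<l}(l-k)^p(\langle\sigma_k\sigma_l\rangle_n-\bar\sigma_k\bar\sigma_l)} .
\label{cov}
\end{equation}
This converges absolutely: by Eq.~\eqref{chain} the absolute values of the terms in one segment sum to $O(n)$, and $\seg n\le1$. A segment has zero mean dipole, so within it
\[
\sum_{k<l}\bar\sigma_k\bar\sigma_l=-\tfrac12\sum_k\bar\sigma_k^2,\qquad
\sum_{k<l}(l-k)\bar\sigma_k\bar\sigma_l=-\sum_k\phi_k^2 .
\]
The subtracted terms in Eq.~\eqref{cov} therefore contribute $\frac12\langle\bar\sigma^2\rangle$ for $p=0$ and $\langle\phi^2\rangle$ for $p=1$.

For the remaining part put $\gamma_j=\langle\phi_0\phi_j\rangle$, which tends to $U^2$ by mixing. Equation~\eqref{grad} gives $\sum_{r>j}\langle\bar\sigma_0\bar\sigma_r\rangle=\gamma_{j+1}-\gamma_j$. Consequently
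\[
\sum_{r\ge1}\langle\bar\sigma_0\bar\sigma_r\rangle=-\tfrac12\langle\bar\sigma^2\rangle,\quad
\sum_{j\ge0}\sum_{r>j}\langle\bar\sigma_0\bar\sigma_r\rangle=U^2-\langle\phi^2\rangle .
\]
Adding the two parts cancels $\langle\bar\sigma^2\rangle$ and $\langle\phi^2\rangle$. The term $U^2$ is removed in the definition of $Y$. This proves Eq.~\eqref{nonlocal}.

\subsubsection{Elimination of the segment distribution}

Let $g_n=1+\tau+\dots+\tau^{n-1}$, so that $0<g_n\le n$ for $n\geq1$. We need the elementary sums
\begin{align*}
(1-\tau)\textstyle\sum_{r=1}^n(n+1-r)\tau^{r-1}&=n-\tau g_n,\\
(1-\tau)\textstyle\sum_{r=1}^n r\tau^{r-1}&=g_n-n\tau^n,\\
(1-\tau)\textstyle\sum_{r=1}^n r(n+1-r)\tau^{r-1}&=\textstyle\sum_{j=0}^n(n-2j)\tau^j .
\end{align*}
Inserting Eq.~\eqref{chain} into Eqs.~\eqref{local} and \eqref{nonlocal}, we find that the $p_n$ enter through only three numbers,
\[
u=\seg{n/Z_n},\quad v=\seg{n\tau^{n-1}/Z_n},\quad w=\seg{g_n/Z_n},
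\]
to which only $n\ge1$ contributes. Explicitly,
\begin{equation}
\begin{aligned}
N&=u-\kappa\tau v,\\
E&=\tau u-\kappa v,\\
D&=\eta(1-\tau)w,\\
(1-\tau)X&=\tau(u+\kappa v)-(\tau^2+\kappa)w,\\
(1-\tau)U&=\eta\,(u+\tau^2v-2\tau w),\\
(1-\tau)^2Y&=(\tau-\kappa)(u+\tau^2v-2\tau w).
\end{aligned}
\label{uvw}
\end{equation}

We have $w>0$, and also
\[
u+\tau^2v-2\tau w=\seg{Z_n^{-1}\textstyle\sum_{j=1}^n(1-\tau^j)(1-\tau^{n+1-j})}>0 .
\]
So $U$ and $D$ both have the sign of $B$. If $B=0$, then $E=\tau N$, which is the first case of Result~1.

If $B\ne0$, Eq.~\eqref{uvw} gives $V=(\tau-\kappa)w$ and
\[
(1-\tau)G=(1+\tau)F,\qquad(1-\tau)G'=(1+\tau)F',
\]
where
\begin{align*}
F&=u+\kappa\tau v-(\tau+\kappa)w,\\
F'&=(1+\tau)(u+\kappa v)-2(\tau+\kappa)w .
\end{align*}
Both are positive. To see this, multiply the contribution of an $n$-bond segment by $Z_n$; the result is affine in $\kappa$.
\begin{itemize}
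\item For $F$ it is $n-\tau g_n>0$ at $\kappa=0$, and $\sum_{j=0}^{n-1}(1-\tau^j)(1-\tau^{n-j})\ge0$ at $\kappa=1$.
\item For $F'$ it is $(1+\tau)n-2\tau g_n>0$ at $\kappa=0$, and $(1+\tau)\sum_{j=0}^{n-1}(1-\tau^j)(1-\tau^{n-1-j})\ge0$ at $\kappa=1$.
\end{itemize}
Since $0\le\kappa<1$, positivity follows.

Finally, Eq.~\eqref{uvw} gives
\begin{align*}
DU&=\kappa w\,(u+\tau^2v-2\tau w),\\
(1-\tau)(G-V)&=(1+\tau)(u+\kappa\tau v)-2\tau(1+\kappa)w .
\end{align*}
Collecting powers of $w$,
\begin{align*}
(1-\tau)^2&[DU+X(G-V)]\\
={}&\tau(1+\tau)(u+\kappa v)(u+\kappa\tau v)+2\tau(\tau+\kappa)^2w^2\\
&-\tau(\tau+\kappa)\,[(3+\tau)u+\kappa(1+3\tau)v]\,w\\
={}&\tau FF' .
\end{align*}
The fraction in Eq.~\eqref{A} is therefore $4\tau/(1+\tau)^2=1-e^{-4A}$. The numerator of Eq.~\eqref{B} reduces to $(1-\tau^2)\kappa w$ and its denominator to $(1-\tau^2)\eta w$. This completes the proof of Result~1.

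\section{Model system}\label{model}

\subsection{Tiles and their interactions}

We adopt the description of Hg(NH$_3$)$_2$Cl$_2$ given in Ref.~\citenum{SBG}. Each cell holds a half-molecule [Hg$_{1/2}$--NH$_3$]$^+$ that points along one of the $s=2d$ unit vectors $\be_a$. The real compound has $d=3$ and its toy analogue has $d=2$. Two neighbours \emph{match} when they point at one another, so that their half-atoms coincide. Here $\sigma=\pm1$ for a tile pointing along $\pm x$, and $\sigma=0$ for all others.

For $d=2$ the general nearest-neighbour matrix of Ref.~\citenum{SBG}, in the order $(+x,+y,-x,-y)$, is
\begin{equation}
J_{(1,0)}=\begin{pmatrix} j_{11}&j_{12}&j_{13}&j_{12}\\ j_{21}&j_{22}&j_{12}&j_{24}\\ j_{31}&j_{21}&j_{11}&j_{21}\\ j_{21}&j_{24}&j_{12}&j_{22}\end{pmatrix}.
\end{equation}
Reversing an $x$-oriented tile changes the energy of a $y$ bond only through $j_{22}-j_{24}$. So if $j_{22}=j_{24}$ the Hamiltonian has the form \eqref{H}, and comparison of entries gives
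\begin{equation}
\begin{aligned}
A&=\beta\,(j_{13}+j_{31}-2j_{11})/4,\\
B&=\beta\,(j_{31}-j_{13}+2j_{12}-2j_{21})/4 .
\end{aligned}
\label{dict}
\end{equation}
The eight entries for $d=3$ likewise need one condition: side-by-side tiles must have the same energy whether parallel or antiparallel.

The \emph{matching rule} lowers $\beta\mathcal H$ by $K$ for each matched pair. In terms of the mismatch penalty $j$ of Ref.~\citenum{SBG}, $K=2\beta j$. The indicator of a match along $x$ is $(\nu_0+\sigma_0)(\nu_1-\sigma_1)/4$, so $B=-A=K/4$. We speak of the \emph{pure} matching model when $K\ge0$ and there are no other interactions.

\subsection{Single-crystal diffuse scattering}

From here on the crystal has full square or cubic average symmetry, and $\langle\nu\rangle=2/s$. Let $\mu^a_{\bR}$ be the indicator of orientation $a$ at site $\bR$, and let $C_{ab}(\bR)=\langle\mu^a_0\mu^b_{\bR}\rangle-s^{-2}$. For statements about intensities we assume short-range order, $\sum_{\bR}|C_{ab}(\bR)|<\infty$. The diffuse intensity per cell, on an absolute scale, is
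\begin{equation}
I(\bQ)=\sum_{\bR}\sum_{a,b}C_{ab}(\bR)f_a^*(\bQ)f_b(\bQ)\,e^{i\bQ\cdot\bR},
\label{I}
\end{equation}
where $\bQ=2\pi(h,k,l)$ and $f_a$ is the transform of the tile density $\varrho_a$. We take $\varrho_a$ to be bounded in extent and axially symmetric. Independent rotation of the NH$_3$ group is handled by averaging $\varrho_a$ and subtracting a known single-molecule term. The $\bR=0$ term of Eq.~\eqref{I} is the Laue scattering $L=\overline{|f|^2}-|\bar f|^2$, where bars denote averages over orientations.

The correlations in Eq.~\eqref{six} are linear in the Fourier transform of $I$, known as the $\Delta$PDF \cite{WeberSimonov}. Suppose, for example, that one atom lies at $\xi\be_a$ with $0<\xi<\frac14$, and that its peaks can be separated from those of other atom pairs. Write $\pm$ for $\pm x$, and $\perp$ for a sum over transverse orientations. At row separation $r$:
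\begin{itemize}
\item the peaks at $(r\mp2\xi)\be_x$ give $C_{+-}$ and $C_{-+}$;
\item the peaks at $(r\mp\xi)\be_x+\xi\be_b$, summed over transverse $b$, give $T_+=C_{+\perp}+C_{\perp-}$ and $T_-=C_{-\perp}+C_{\perp+}$.
\end{itemize}
The rows and columns of $C$ sum to zero, and mirror symmetry gives $\langle\nu_0\sigma_r\rangle=-\langle\sigma_0\nu_r\rangle$. Hence
\begin{equation}
\begin{aligned}
\langle\nu_0\nu_r\rangle&=\langle\nu\rangle^2-\tfrac12(T_++T_-),\\
\langle\sigma_0\sigma_r\rangle&=-2(C_{+-}+C_{-+})-\tfrac12(T_++T_-),\\
\langle\sigma_0\nu_r\rangle&=\tfrac12(T_--T_+).
\end{aligned}
\label{read}
\end{equation}

\section{Results}\label{results}

\subsection{Model-agnostic inversion}

Equations~\eqref{read}, \eqref{A} and \eqref{B} lead from the scattering to the point $(A,B)$ with no trial model. Reference~\citenum{SBG} instead refined each $j_{xy}$ in turn and compared the fits. By Eq.~\eqref{dict}, five of those seven trials are lines in the $(A,B)$ plane:
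\begin{center}
\begin{tabular}{lcccc}
\hline
Entry refined\quad & $j_{11}$ & $j_{12}$ or $j_{21}$ & $j_{13}$ & $j_{31}$\\
Line & $\ B=0\ $ & $\ A=0\ $ & $\ B=-A\ $ & $\ B=A\ $\\
\hline
\end{tabular}
\end{center}
Result~1 covers all of them, and all their combinations.

The data also provide a check on the form \eqref{H}. Let $\psi_r$ be a bounded function of the classes, translated by $r\be_x$. By Eq.~\eqref{grad} and mixing,
\[
\sum_{r=-R}^{R}\langle\sigma_0\psi_r\rangle=\langle\phi_0\psi_{-R}\rangle-\langle\phi_0\psi_{R+1}\rangle\to0 .
\]
We may take $\psi$ to be any class indicator, or $\bar\sigma$ in another row. Now let $S_{\sigma\sigma}(\bq)=\sum_{\bR}\langle\sigma_0\sigma_{\bR}\rangle e^{i\bq\cdot\bR}$ and sum row by row at $q_x=0$. Only the row through the origin survives, which gives the following.

\medskip
\noindent\textbf{Result 2.} \emph{On the planes of integer $h$, the Fourier components of $\sigma$ are uncorrelated with those of every class variable, and $S_{\sigma\sigma}$ is constant:}
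\begin{equation}
S_{\sigma\sigma}=\langle\nu\rangle\,m,\qquad m\equiv1+2X/\langle\nu\rangle .
\label{flat}
\end{equation}

Any modulation of $S_{\sigma\sigma}$ on these planes therefore signals an interaction outside our family.

\subsection{The matching energy from two measured numbers}

For the matching rule the inversion is simpler. Let $P$ be the probability that a given bond is matched, and let $\rho=sP$ be the fraction of matched tiles. Equation~\eqref{local} gives $4P=N-E+2D$. Setting $\tau=-\eta$ in Eq.~\eqref{uvw},
\begin{align*}
4P&=(1+\eta)(u+\kappa v+2\eta w),\\
(1+\eta)X&=-\eta\,(u+\kappa v+2\eta w).
\end{align*}
Hence $X=-tP$, where $t=4\eta/(1+\eta)^2=1-e^{-K}$. Equivalently,
\begin{equation}
m=1-t\rho .
\label{mtrho}
\end{equation}
Both $m$ and $\rho$ can be read directly from the pattern.

Along $(h00)$ all transverse tiles have the same form factor $f_\perp$. The amplitude of a cell is then $f_\perp+\nu f_{\rm e}+\sigma f_{\rm o}$, with
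\[
f_{\rm e}=\tfrac12(f_++f_-)-f_\perp,\qquad f_{\rm o}=\tfrac12(f_+-f_-).
\]
As $h\to0$ we have $f_{\rm e}=O(h^2)$. Provided the scattering density of the tile has a non-zero first moment, $f_{\rm o}$ is of order $h$. The structure factors are continuous, so $I/L\to S_{\sigma\sigma}(0)/\langle\nu\rangle=m$. This is reminiscent of the second-moment condition for electrolytes \cite{Stillinger}.

For $\rho$, suppose that tiles in different cells overlap only when they share a Hg atom, with overlap $O=\int\varrho_+(\br)\varrho_-(\br-\be_x)\,d\br$. (For point nuclei, first multiply all form factors by a common window whose transform is narrow.) Apply Parseval's theorem to the $\bR\ne0$ terms of Eq.~\eqref{I}. Only the $s$ facing pairs survive, and each contributes $O\,(P-s^{-2})$.

\medskip
\noindent\textbf{Result 3.} \emph{For the matching rule together with any apolar interactions,}
\begin{equation}
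e^{-K}=1-\frac{1-m}{\rho},
\label{K}
\end{equation}
\emph{where}
\begin{equation}
m=\lim_{h\to0}\frac{I(h00)}{L(h00)},\qquad
\rho=\frac1s+\frac1O\int(I-L)\frac{d\bQ}{(2\pi)^d}.
\label{mrho}
\end{equation}

Neither expression requires the N or H atoms to be visible. Result~3 therefore also applies to X-ray data dominated by Hg.

\subsection{Interactions outside the family}

A local formula allows us to treat arbitrary Hamiltonians with a controlled error. Write $\beta\mathcal H$ as a matching term with $K\geq0$ plus an unrestricted remainder. Let $\delta$ be the largest change in the remainder when one tile is reoriented. Number the corners of a plaquette $1,2,3,4$, with $5\equiv1$, and let $\mu_{k\to l}$ indicate that tile $k$ points at site $l$. Define
\begin{equation}
\hat t=-\frac1P\sum_{k=2}^4\left\langle\mu_{1\to2}\,(\mu_{k\to k+1}-\mu_{k\to k-1})\right\rangle .
\label{ring}
\end{equation}
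This involves only first- and second-neighbour pair probabilities.

\medskip
\noindent\textbf{Result 4.} \emph{In any Gibbs state with the stated symmetry,}
\begin{equation}
|\hat t-t|\le\frac{3\tanh(\delta/2)}{\rho}\,\min\{1,\,2(1-t\rho)\}.
\label{ringbound}
\end{equation}

The proof starts from the single-site identity that underlies Refs.~\citenum{Callen} and \citenum{Vuffray}. For $k=2,3,4$ put
\[
\alpha_k^\pm=\left\langle\mu_{1\to2}\,\mu_{k\to k\pm1}\,e^{-K\mu_{k\pm1\to k}}\right\rangle .
\]
Condition on all tiles except $k$. The exponential cancels the matching part of the Boltzmann weight, so $\alpha_k^+/\alpha_k^-$ lies between $e^{-\delta}$ and $e^{\delta}$. Thus
\[
|\alpha_k^+-\alpha_k^-|\le\tanh(\delta/2)\,(\alpha_k^++\alpha_k^-).
\]
Now use $e^{-K\mu}=1-t\mu$, and let $\chi_{kl}=\mu_{k\to l}\mu_{l\to k}$. The three-site terms telescope around the plaquette:
\[
\sum_{k=2}^4(\alpha_k^+-\alpha_k^-)=-\hat tP-t\langle\mu_{1\to2}(\chi_{41}-\chi_{12})\rangle=(t-\hat t)P .
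\]
The last step uses the fact that tile 1 cannot point at both 2 and 4. Finally, $\alpha_k^++\alpha_k^-\le\langle\mu_{1\to2}\rangle=1/s$, and dropping $\mu_{1\to2}$ gives $\alpha_k^\pm\le1/s-tP$. Equation~\eqref{ringbound} follows.

The error in $t$ is set by the remainder, however large $K$ may be, and it vanishes for the pure matching model. Equation~\eqref{ring} also handles perfect tilings, such as those from which the test data of Ref.~\citenum{SBG} were generated. There $\mu_{k\to l}=\chi_{kl}$, so the sum telescopes to $\hat t=1$. This is the correct value, $K=\infty$.

\subsection{Comparison with existing approximations}\label{compare}

\subsubsection{Exact bounds for the pure matching model}

Take a periodic box with $\Lambda$ sites and even side at least four. Expand each bond weight as $e^{K\chi}=1+(e^K-1)\chi$, and call a bond \emph{marked} when the second term is chosen. This is the usual bond expansion \cite{Edwards}, and a lattice analogue of Wertheim's treatment of association \cite{Wertheim}. No two marked bonds share a site. Summing over orientations shows that they form a monomer--dimer system with activity
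\begin{equation}
z=(e^K-1)/s^2 .
\end{equation}
Given the marked bonds, the other tiles are oriented independently and uniformly. Each matched pair is marked with probability $t$. So the monomer density is $1-t\rho$, which by Eq.~\eqref{mtrho} is the measured quantity $m$.

We use four published results.

(i) The probability that site $i$ of a graph $\mathcal G$ is a monomer obeys
\[
m_{\mathcal G}(i)=\Big[1+z\sum_{k\sim i}m_{\mathcal G-i}(k)\Big]^{-1}.
\]
For fixed $z$ and bounded degree, truncating this recursion gives an error exponentially small in the depth, uniformly in $\mathcal G$ \cite{Bayati}. Probabilities of local patterns are products of such factors and powers of $z$. The periodic boxes therefore converge to a state with exponentially decaying correlations, and our assumptions hold for every finite $K\ge0$.

(ii) The partition function is $\prod_i(1+zy_i)$ with $0\le y_i\le4(s-1)$ \cite{HL}. Differentiating $1-m=(2/\Lambda)\sum_izy_i/(1+zy_i)$ gives
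\[
-z\frac{dm}{dz}\ge\frac{1-m}{1+4(s-1)z},
\]
uniformly in $\Lambda$. So $m$ is strictly decreasing in $K$, also in the infinite crystal.

(iii) On a vertex-transitive bipartite graph of degree $s$, one has $s^2m^2z\le(1-m)(s-1+m)$ \cite{Csikvari}. That is,
\begin{equation}
K\le\ln\frac{s-1-(s-2)m}{m^2}.
\label{upper}
\end{equation}

(iv) Among graphs of degree $s$, the complete bipartite graph has the smallest monomer density \cite{Davies}:
\begin{equation}
m\ge\frac{\sum_{k=0}^s(1-k/s)\binom sk^2k!\,z^k}{\sum_{k=0}^s\binom sk^2k!\,z^k}.
\label{lower}
\end{equation}

\subsubsection{Mean-field and reaction-field theories}

Let $\Pi$ be the projector orthogonal to $(1,\dots,1)$, and let $\Gamma_{ab}(\bq)=-\delta_{b,-a}e^{i\bq\cdot\be_a}$. For the pure matching model both theories approximate the transform of $C$ by
\begin{equation}
s^{-1}\left[\lambda+(K/s)\,\Pi\Gamma\Pi\right]^{-1}\Pi .
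\label{MF}
\end{equation}
Mean-field theory has $\lambda=1$ \cite{SBG}. In scalar reaction-field theory, $\lambda$ is chosen so that the zone average of the trace is exact \cite{Brout,Paddison}.

The Hermitian matrix $\Gamma$ has eigenvalues $\pm1$, each $d$ times. So the eigenvalues of $\Pi\Gamma\Pi$ lie in $[-1,1]$, and at least $d-1$ of them equal $-1$. Stability thus requires $\lambda>K/s$. At $q_x=0$ the vector representing $\sigma$ has eigenvalue $+1$, so Eq.~\eqref{MF} predicts $m=1/(\lambda+K/s)$.

A stable mean-field refinement can therefore only return $K<s$. The true matched fraction $\rho$ increases with $K$, because its derivative is a variance. Evaluating Eqs.~\eqref{mtrho} and \eqref{lower} at $K=s$ gives $\rho<0.84$ for $d=2$ and $\rho<0.94$ for $d=3$. \emph{No stable mean-field coupling describes a crystal that is better matched than this.} The values refined in Ref.~\citenum{SBG} correspond to $K=3.2$--$3.5$ ($d=2$) and $K=5.0$--$5.9$ ($d=3$), for data with $\rho=1$. They identify the rule but not its strength.

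The reaction field errs in the other direction. Its sum rule sets the mean reciprocal eigenvalue of the bracket in Eq.~\eqref{MF}, on the range of $\Pi$, equal to one. This forces $\lambda-K/s\le1$. To reproduce a given small-angle intensity the theory therefore needs
\begin{equation}
K_{\rm RF}\ge\frac s2\left(\frac1m-1\right).
\end{equation}
By Eq.~\eqref{upper}, $K_{\rm RF}$ grows exponentially with the true $K$. For example, take $d=3$ and $m=0.05$. Equations~\eqref{upper} and \eqref{lower} give $6.3<K<7.6$, whereas $K_{\rm RF}\ge57$. Equation~\eqref{K} has no such bias.

\subsection{Inversion from incomplete data}

Reference~\citenum{SBG} tested the pure matching model against three kinds of data loss: holes around the Bragg reflections, a narrow wedge, and a single $(h00)$ cut. The integral in Eq.~\eqref{mrho} is then unavailable. By (ii), however, $m$ alone fixes $K$. Equations~\eqref{upper} and \eqref{lower} bracket it at once, and the recursion in (i) locates it to any accuracy without simulation.

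\medskip
\noindent\textbf{Result 5.} \emph{For the pure matching model with finite $K$, the intensity on any open region of reciprocal space, or on any interval of the $(h00)$ axis, determines $K$ uniquely. Moreover $I(\bQ)\ge mL(\bQ)$ for all $\bQ$.}

\medskip
Exponential decay of correlations makes $I$ real-analytic. Such data therefore determine $I$ along the whole axis, and hence $m$. For the inequality, split the variance of the scattering amplitude by conditioning on the marked bonds. The unmarked tiles scatter independently, so
\begin{equation}
I(\bQ)=mL(\bQ)+\sum_{\alpha,\alpha'=1}^d\Delta_\alpha^*\,\mathcal D_{\alpha\alpha'}(\bQ)\,\Delta_{\alpha'} .
\label{split}
\end{equation}
Here $\Delta_\alpha=(f_{+\alpha}-\bar f)+(f_{-\alpha}-\bar f)e^{iQ_\alpha}$, and $\mathcal D$ is the structure factor of the marked bonds. It is positive semidefinite, which proves Result~5.

Any single intensity with $L\neq0$ thus bounds $m$ from above, and so $K$ from below. Analytic continuation can also often be avoided, because $\mathcal D$ is periodic. Choose points $\bQ_i$ that differ by reciprocal lattice vectors. If there are weights $c_i$ with $\sum_ic_i\Delta^*_\alpha\Delta_{\alpha'}=0$ for all $\alpha,\alpha'$, and with $\sum_ic_iL\neq0$, then
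\begin{equation}
m=\frac{\sum_ic_iI(\bQ_i)}{\sum_ic_iL(\bQ_i)} .
\end{equation}
Whether such weights exist depends only on the form factors.

On the $(h00)$ cut, Result~2 shows that the diffuse background at integer $h$ is
\[
I=|f_{\rm e}|^2S_{\nu\nu}(0)+(2m/s)|f_{\rm o}|^2,
\]
where $S_{\nu\nu}$ is the structure factor of $\nu$. Two integers at which the ratio $|f_{\rm o}|^2:|f_{\rm e}|^2$ differs are enough to solve for $m$.

\section{Concluding remarks and outlook}\label{conclusions}

For the Hamiltonians \eqref{H}, the step from pair correlations to polar couplings needs neither a forward model nor a fit. It is exact at every temperature and is unaffected by unknown apolar interactions, including many-body ones. It also extends beyond the mercury halides. Consider any set of face-decorated tiles, closed under reflection, in which no tile is decorated on both $x$ faces. The \emph{cis} octahedra of oxynitride perovskites are an example. Reflection in $x$ leaves the other faces unchanged, so the matching rule again has the form \eqref{H} and Result~1 applies.

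The method has clear limits. It does not determine $W$. Polar couplings between rows are covered only by the bound of Result~4, so mean-field refinement remains the more widely applicable tool. The intensities must be on an absolute scale, and displacive scattering must be separated from them first. Exactness also does not remove noise. Errors of size $\epsilon$ in $m$ and $\rho$ shift $e^{-K}$ by up to about $2\epsilon/\rho$, so very strong couplings can only be bounded from below. The sum $Y$ weights distant correlations, and the ratio $V$ is poorly conditioned near $B=0$. We have not tested the formulae on simulated or measured patterns.

The main open question concerns ice-type rules, in which a tile may be decorated on two opposite faces. Segments can then carry a mean dipole, and Eq.~\eqref{grad} fails. It would be valuable to know whether other sums of pair correlations can take the place of those used here.

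\end{document}
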